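\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\va}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}

\title{Homogenization with Singular Perturbations:\\ Short Proofs of the Quantitative Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the three main theorems of Niu and Shen on periodic systems of elasticity perturbed by $\kappa^2\Delta^2$: the convergence rate in $L^2$, the large-scale Lipschitz estimate, and the pointwise Lipschitz estimate. The hypotheses and the dependence of the constants are unchanged. The rate is derived from the energy bound for the correctors and one product rule, without flux correctors. The Lipschitz estimates are derived from Caccioppoli's inequality and lattice translations, and use no homogenization.
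\end{abstract}

\section{Introduction}\label{sec1}

The subject of this paper is the elliptic system $\cL_\va(u_\va)=F$ in a bounded domain of $\R^d$, $d\ge2$, where
\begin{equation}\label{op}
\cL_\va=\kappa^2\Delta^2-\dv(A(x/\va)\na),\qquad 0<\va,\kappa<1 .
\end{equation}
Here $A=(a_{ij}^{\alpha\beta})$, $1\le i,j,\alpha,\beta\le d$, is a real, bounded measurable tensor of elasticity. That is, there are $\nu_1,\nu_2>0$ such that, almost everywhere,
\begin{equation}\label{ela}
a_{ij}^{\alpha\beta}=a_{ji}^{\beta\alpha}=a_{\alpha j}^{i\beta},\qquad
\nu_1|\xi|^2\le A\xi\cdot\xi\le\nu_2|\xi|^2\quad\text{for all symmetric }\xi\in\R^{d\times d}.
\end{equation}
The tensor is periodic, with cell $Y=(-\frac12,\frac12)^d$:
\begin{equation}\label{per}
A(\cdot+z)=A\quad\text{for all }z\in\Z^d .
\end{equation}
Conditions \eqref{ela} and \eqref{per} are in force in every statement below.

The operator \eqref{op} comes from a model of shear bands in heterogeneous solids. Its homogenization is due to Bensoussan, Lions and Papanicolaou \cite{BLP} for $\kappa=\va$, and to Francfort and M\"uller \cite{FM} for $\kappa=\va^\gamma$. To describe the limit, let $0\le\lm<\infty$ and $\xi\in\R^{d\times d}$. The corrector $\chi^\lm_\xi$ is the periodic solution with mean zero of
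\begin{equation}\label{cell}
\lm^2\Delta^2\chi_\xi^\lm-\dv\big(A(\xi+\na\chi_\xi^\lm)\big)=0\quad\text{in }\R^d ,
\end{equation}
and the effective tensors are
\begin{equation}\label{eff}
\widehat A^\lm\xi=\int_YA(\xi+\na\chi_\xi^\lm)\,dy,\qquad \widehat A^\infty=\int_YA\,dy .
\end{equation}
When $\va,\kappa\to0$ and $\kappa/\va\to\rho\in[0,\infty]$, the limit operator is $-\dv(\widehat A^\rho\na)$. A rate of convergence for $\kappa=\va$ was found by Niu and Yuan \cite{NY}. Niu and Shen \cite{NS} then treated all regimes, and proved regularity estimates uniform in both parameters. For related work we refer to \cite{P2} on operator estimates, \cite{T} on Bloch waves, and \cite{LM} on numerical methods.

Our purpose is to give simpler proofs of Theorems 1.1--1.3 of \cite{NS}, which we restate with the same numbers. No result of \cite{NS} is used. The first theorem is the convergence rate. Put
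\[
\omega_\rho(\lm)=\begin{cases}
\lm^{-2}&\text{if }\rho=\infty,\\
\rho^{-2}|\lm^2-\rho^2|&\text{if }0<\rho<\infty,\\
\lm^2&\text{if }\rho=0.
\end{cases}
\]

\begin{theorem}\label{thm1}
Let $\Omega$ be a bounded $C^{1,1}$ domain and $\rho\in[0,\infty]$. If $\rho=0$, suppose also that $A$ is Lipschitz with constant $L$. Given $F\in L^2(\Omega;\R^d)$ and $G\in H^2(\Omega;\R^d)$, let $u_\va\in G+H_0^2(\Omega;\R^d)$ and $u_0\in G+H_0^1(\Omega;\R^d)$ solve $\cL_\va(u_\va)=F$ and $-\dv(\widehat A^\rho\na u_0)=F$ in $\Omega$. Then
\begin{equation}\label{rate}
\|u_\va-u_0\|_{L^2(\Omega)}\le C\big\{\kappa+\va+\omega_\rho(\kappa/\va)\big\}\big\{\|F\|_{L^2(\Omega)}+\|G\|_{H^2(\Omega)}\big\}.
\end{equation}
The constant $C$ depends only on $d,\nu_1,\nu_2,\Omega$ and, when $\rho=0$, on $L$.
\end{theorem}

No relation between $\kappa/\va$ and $\rho$ is needed for \eqref{rate}. We keep from \cite{NS} the idea of comparing $u_\va$ first with the solution for $\widehat A^\lm$, $\lm=\kappa/\va$. We also keep the general scheme of a two-scale approximation followed by duality, which goes back to Griso \cite{G} and Suslina \cite{Su}; see also \cite{SZ}. In \cite{NS} the residual of the approximation is split into nine terms. Their treatment requires flux correctors, an $H^3$ bound for $\chi^\lm$, and the decay of $\chi^\lm$ as $\lm\to\infty$. The case $\rho=0$ requires in addition a singular perturbation theorem on the torus, proved by another duality argument. All of these are removed here, by three changes.

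First, we measure derivatives by $Du=(\na u,\kappa\Delta u)$, so that $\cL_\va$ has the form of a second-order operator in $D$, with ellipticity constants independent of $\kappa$. The corresponding flux of the corrector is bounded in $L^2(Y)$ by the energy estimate alone. We move the slowly varying factor in front of this flux onto the test function, as in Tartar's method, and apply Poincar\'e's inequality on a cell, in the form given by Zhikov and Pastukhova \cite{ZP}. For second-order operators, arguments without flux correctors may be found in \cite{G,Se}. Second, as in \cite{Su}, the approximation is built in $\R^d$ and corrected at the boundary afterwards. The dual solution then enters only through its total energy and its energy in a boundary layer; the latter bound is of the kind proved in \cite{S1}. Third, the term $\omega_\rho$ is read off from the minimum principle for $\widehat A^\lm$, so no difference of correctors has to be estimated.

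The other two theorems concern interior regularity. We write $B_r=B(x_0,r)$.

\begin{theorem}\label{thm2}
Let $u_\va\in H^2(B_R;\R^d)$ solve $\cL_\va(u_\va)=F$ in $B_R$, with $F\in L^p(B_R;\R^d)$ and $p>d$. If $\va\le r<R$, then
\begin{equation}\label{lip}
\left(\fint_{B_r}|\na u_\va|^2\right)^{1/2}\le C\left\{\left(\fint_{B_R}|\na u_\va|^2\right)^{1/2}+R\left(\fint_{B_R}|F|^p\right)^{1/p}\right\},
\end{equation}
with $C$ depending only on $d,\nu_1,\nu_2,p$.
\end{theorem}

\begin{theorem}\label{thm3}
Suppose that $|A(x)-A(y)|\le M|x-y|^\sigma$ for all $x,y$, where $0<\sigma<1$. Let $u_\va$ and $F$ be as in Theorem \ref{thm2}, with any $R>0$. Then
\begin{equation}\label{lip2}
|\na u_\va(x_0)|\le C\left\{\left(\fint_{B_R}|\na u_\va|^2\right)^{1/2}+R\left(\fint_{B_R}|F|^p\right)^{1/p}\right\},
\end{equation}
with $C$ depending only on $d,\nu_1,\nu_2,p,M,\sigma$.
\end{theorem}

For $\kappa=0$ such estimates originate with Avellaneda and Lin \cite{AL}. The proof in \cite{NS} follows \cite{FO}. It passes through reverse H\"older, Meyers and Schauder estimates, a convergence rate for an auxiliary fourth-order problem, and an iteration that yields a large-scale $C^{1,\alpha}$ estimate. We need none of these results, and we do not reprove them.

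We use instead the observation of Moser and Struwe \cite{MS} that lattice differences of solutions are solutions. Armstrong, Kuusi and Smart \cite{AKS} and Shen \cite{S2} combined it with a discrete Sobolev inequality to obtain Lipschitz estimates for second-order equations with $F=0$. They apply the discrete inequality to cell averages of $u$. We apply it directly to $\na u$, which saves the passage back from averages to gradients. A rough $F$ cannot be differenced, and \cite{S2} handles it with fundamental solutions. Here it is handled by a dyadic telescoping sum, a device familiar from Wang's proof of the Schauder estimates \cite{W}. Since a constant tensor has every period, the resulting inequality also covers the scales below $\va$ and gives Theorem \ref{thm3}.

Section \ref{sec2} contains notation and two elementary lemmas. The effective tensors are compared in Section \ref{sec3}, and Theorem \ref{thm1} is proved in Section \ref{sec4}. Sections \ref{sec5} and \ref{sec6}, which are independent of Sections \ref{sec3} and \ref{sec4}, contain the proofs of Theorems \ref{thm2} and \ref{thm3}.

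Solutions are always weak solutions, and repeated indices are summed. We write $\fint$ for an average, $b^\va(x)=b(x/\va)$ for periodic $b$, and $\xi^\sym=(\xi+\xi^T)/2$. Target spaces are usually omitted.

\section{Preliminaries}\label{sec2}

\subsection{The energy form}

By \eqref{ela}, $A(y)$ is a symmetric operator on $\R^{d\times d}$ whose values are symmetric matrices, and $\nu_1|\xi^\sym|^2\le A\xi\cdot\xi\le\nu_2|\xi^\sym|^2$ for every $\xi$. Set
\[
Du=(\na u,\kappa\Delta u),\qquad \bA(\xi,q)=(A\xi,q)\quad\text{for }(\xi,q)\in\R^{d\times d}\times\R^d .
\]
The operator $\cL_\va$ in a bounded domain $\Omega$ corresponds to the symmetric form
\[
a_\va(u,\psi)=\int_\Omega\bA^\va Du\cdot D\psi\,dx .
\]
For scalar $f$ and vector-valued $\psi$ we have the product rule
\begin{equation}\label{prod}
D(f\psi)=fD\psi+\psi\otimes Df+(0,\,2\kappa\,\pa_if\,\pa_i\psi),
\end{equation}
where $\psi\otimes Df=(\psi\otimes\na f,\kappa\psi\Delta f)$. If $\psi$ belongs to $H^1_0$ or is periodic, integration by parts gives Korn's inequality $\int|\na\psi|^2\le2\int|(\na\psi)^\sym|^2$. Hence
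\begin{equation}\label{coer}
a_\va(\psi,\psi)\ge\min(1,\nu_1/2)\,\|D\psi\|_{L^2(\Omega)}^2\quad\text{for }\psi\in H_0^2(\Omega).
\end{equation}
The Dirichlet problems and cell problems in this paper are therefore uniquely solvable, by the Lax--Milgram theorem.

We shall use the classical $H^2$ estimate for constant coefficients; see \cite[Chapter 4]{M}. Let $\Omega$ be a bounded $C^{1,1}$ domain and $A_0$ a constant tensor satisfying \eqref{ela}. If $v\in G+H_0^1(\Omega)$ solves $-\dv(A_0\na v)=F$, then
\begin{equation}\label{H2}
\|v\|_{H^2(\Omega)}\le C(d,\nu_1,\nu_2,\Omega)\big\{\|F\|_{L^2(\Omega)}+\|G\|_{H^2(\Omega)}\big\}.
\end{equation}

\subsection{Caccioppoli's inequality}

The substitution $x\mapsto x_0+rx$ translates $A$ and replaces $(\va,\kappa)$ by $(\va/r,\kappa/r)$. For this reason we allow arbitrary $\va,\kappa>0$ in the next lemma and in Section \ref{sec5}.

\begin{lemma}\label{cacc}
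If $u\in H^2(B_{2r})$ solves $\cL_\va(u)=0$ in $B_{2r}$, then
\[
\|\na u\|_{L^2(B_r)}\le Cr^{-1}\|u\|_{L^2(B_{2r})},
\]
with $C$ depending only on $d,\nu_1,\nu_2$.
\end{lemma}

\begin{proof}
We may take $r=1$ and $\|u\|_{L^2(B_2)}=1$. Fix $\eta\in C_0^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$. Let $X=\|\eta^2\Delta u\|_{L^2}$. Integration by parts gives
\begin{equation}\label{interp}
\int\eta^2|\na u|^2=-\int\eta^2u\cdot\Delta u+\frac12\int|u|^2\Delta(\eta^2)\le X+C .
\end{equation}
Since $|\Delta(\eta^4u)-\eta^4\Delta u|\le C\eta^2(\eta|\na u|+|u|)$, we deduce that
\[
\int\Delta u\cdot\Delta(\eta^4u)\ge X^2-CX(X+1)^{1/2}\ge\tfrac12X^2-C .
\]
By the symmetry of $A$,
\[
A^\va\na u\cdot\na(\eta^4u)=A^\va\na(\eta^2u)\cdot\na(\eta^2u)-A^\va(u\otimes\na\eta^2)\cdot(u\otimes\na\eta^2).
\]
Testing the equation with $\eta^4u$ and using Korn's inequality, we obtain
\[
\kappa^2X^2+\nu_1\|\na(\eta^2u)\|_{L^2}^2\le C(1+\kappa^2).
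\]
This proves the lemma if $\kappa\le1$. If $\kappa>1$, it shows that $X\le C$, and \eqref{interp} applies.
\end{proof}

\subsection{Boundary layers}

Let $\Gamma_t=\{x\in\R^d:\operatorname{dist}(x,\pa\Omega)<t\}$. The following inequalities are standard.

\begin{lemma}\label{layer}
Let $\Omega$ be a bounded Lipschitz domain. There is $C=C(\Omega)$ such that, for all $t>0$,
\begin{align}
\|f\|_{L^2(\Gamma_t)}&\le Ct^{1/2}\|f\|_{H^1(\R^d)},\label{lay1}\\
\|f\|_{L^2(\Gamma_t)}&\le Ct^{3/2}\|f\|_{H^2(\R^d)}\quad\text{if }f=0\text{ on }\pa\Omega.\label{lay2}
\end{align}
\end{lemma}

\begin{proof}
Only small $t$ need be considered. Then $\Gamma_t$ is covered by a fixed number of sets which, after rotation, have the form $\{x'\in V,\ |x_d-\gamma(x')|<Ct\}$, where the graph of $\gamma$ over $V$ lies in $\pa\Omega$. On almost every vertical line, the one-dimensional Sobolev inequality gives $|f(x',x_d)|\le C\|f(x',\cdot)\|_{H^1(\R)}$. If $f$ vanishes on the graph, the same inequality for $\pa_df$ gives $|f(x',x_d)|\le Ct\|f(x',\cdot)\|_{H^2(\R)}$ in the set above. Now square and integrate.
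\end{proof}

\section{Effective coefficients}\label{sec3}

For $\phi\in H^2_\per(Y)$, or $\phi\in H^1_\per(Y)$ when $\lm=0$, let
\[
J_\lm(\xi,\phi)=\int_Y\big\{A(\xi+\na\phi)\cdot(\xi+\na\phi)+\lm^2|\Delta\phi|^2\big\}\,dy .
\]
We start from the usual variational description of the effective tensor; compare \cite{FM}.

\begin{lemma}\label{minlem}
For $0\le\lm<\infty$, the tensor $\widehat A^\lm$ satisfies \eqref{ela}, and
\begin{gather}
\widehat A^\lm\xi\cdot\xi=\min_\phi J_\lm(\xi,\phi),\label{min}\\
\|\chi_\xi^\lm\|_{H^1(Y)}+\|\lm\Delta\chi_\xi^\lm\|_{L^2(Y)}\le C(d,\nu_1,\nu_2)|\xi| .\label{chi}
\end{gather}
\end{lemma}

\begin{proof}
Equation \eqref{cell} says that $\chi_\xi=\chi^\lm_\xi$ minimizes $J_\lm(\xi,\cdot)$. Testing it with $\chi_\zeta$ gives
\[
\widehat A^\lm\xi\cdot\zeta=\int_Y\big\{A(\xi+\na\chi_\xi)\cdot(\zeta+\na\chi_\zeta)+\lm^2\Delta\chi_\xi\cdot\Delta\chi_\zeta\big\}\,dy .
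\]
This proves \eqref{min} and shows that $\widehat A^\lm$ is a symmetric operator. Its values are symmetric matrices, by \eqref{eff}. Since $\na\chi_\xi$ has mean zero, Korn's inequality yields
\[
\nu_1|\xi^\sym|^2+\frac{\nu_1}2\|\na\chi_\xi\|^2_{L^2(Y)}+\|\lm\Delta\chi_\xi\|^2_{L^2(Y)}
\le J_\lm(\xi,\chi_\xi)\le J_\lm(\xi,0)\le\nu_2|\xi^\sym|^2 .
\]
This gives the bounds in \eqref{ela} and, with Poincar\'e's inequality, \eqref{chi}.
\end{proof}

\begin{lemma}\label{comp}
Let $0<\lm<\infty$ and $\rho\in[0,\infty]$. If $\rho=0$, let $A$ be Lipschitz with constant $L$. Then
\[
|\widehat A^\lm-\widehat A^\rho|\le C\omega_\rho(\lm),
\]
with $C$ depending only on $d,\nu_1,\nu_2$ and, when $\rho=0$, on $L$.
\end{lemma}

\begin{proof}
Fix $|\xi|=1$ and put $\mu(\lm)=\widehat A^\lm\xi\cdot\xi$. By symmetry it is enough to bound $|\mu(\lm)-\mu(\rho)|$. From \eqref{min} we have $\mu(0)\le\mu(\lm)\le\mu(\infty)\le\nu_2$.

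Let $\rho=\infty$. Fourier series show that $\|\na\phi\|_{L^2(Y)}\le\|\Delta\phi\|_{L^2(Y)}$ for periodic $\phi$. The claim follows from
\[
J_\lm(\xi,\phi)\ge\mu(\infty)-2\nu_2\|\na\phi\|_{L^2(Y)}+\lm^2\|\na\phi\|_{L^2(Y)}^2\ge\mu(\infty)-\nu_2^2\lm^{-2}.
\]

Let $0<\rho<\infty$ and $q=\lm^2/\rho^2$. Then $\min(1,q)J_\rho\le J_\lm\le\max(1,q)J_\rho$. So $\mu(\lm)$ lies between $\mu(\rho)$ and $q\mu(\rho)$, and $|\mu(\lm)-\mu(\rho)|\le\nu_2|q-1|$.

Let $\rho=0$. The difference quotient $\phi=(\chi^0_\xi(\cdot+he_i)-\chi_\xi^0)/h$ is a periodic solution of $-\dv(A(\cdot+he_i)\na\phi)=\dv f$, where $|f|\le CL|\xi+\na\chi^0_\xi|$. Testing with $\phi$ and letting $h\to0$ gives $\|\na^2\chi_\xi^0\|_{L^2(Y)}\le CL$. Thus $\chi^0_\xi$ is admissible in \eqref{min}, and
\[
\mu(\lm)\le J_\lm(\xi,\chi_\xi^0)\le\mu(0)+CL^2\lm^2.\qedhere
\]
\end{proof}

\section{Convergence rates}\label{sec4}

In this section $\Omega$ is a bounded $C^{1,1}$ domain, and
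\[
\lm=\kappa/\va,\qquad t=\kappa+\va<2 .
\]
Until Lemma \ref{comp} is invoked at the end, constants depend only on $d,\nu_1,\nu_2,\Omega$.

Let $\{E_m\}$ be the standard basis of $\R^{d\times d}$, and write matrices as $g=g_mE_m$. Define the periodic functions
\[
\chi_m=\chi^\lm_{E_m},\qquad \Psi_m=(E_m+\na\chi_m,\ \lm\Delta\chi_m),\qquad Q_m=\bA\Psi_m-(\widehat A^\lm E_m,0).
\]
By \eqref{chi}, the functions $\chi_m,\na\chi_m,\Psi_m,Q_m$ have norm at most $C$ in $L^2(Y)$. By \eqref{eff}, $Q_m$ has mean zero. Since $\kappa=\lm\va$, we have $D(\va\chi_m^\va)=\Psi_m^\va-(E_m,0)$, and the rescaled cell equation reads
\begin{equation}\label{Q}
\int_{\R^d}Q_m^\va\cdot D\psi\,dx=0\quad\text{for }\psi\in C_0^\infty(\R^d).
\end{equation}
Nothing else about the correctors will be used.

Let $Sf(x)=\fint_{x+\va Y}f$ be the Steklov average. It is self-adjoint and commutes with derivatives, and $S(b^\va)=\int_Yb$ for periodic $b$. The next lemma is due to Zhikov and Pastukhova; see \cite{ZP} and \cite[Section 4]{P1}.

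\begin{lemma}\label{stek}
Let $b\in L^2_\loc(\R^d)$ be periodic and $f\in L^2(\R^d)$. For every open $O\subset\R^d$,
\begin{equation}\label{S1}
\|b^\va Sf\|_{L^2(O)}\le\|b\|_{L^2(Y)}\|f\|_{L^2(O+\va Y)} .
\end{equation}
If $b$ has mean zero and $\psi\in C_0^\infty(\R^d)$, then
\begin{equation}\label{S2}
\Big|\int_{\R^d}b^\va(Sf)\psi\,dx\Big|\le C\va\|b\|_{L^2(Y)}\|f\|_{L^2(\R^d)}\|\na\psi\|_{L^2(\R^d)} .
\end{equation}
\end{lemma}

\begin{proof}
Since $|Sf|^2\le S(|f|^2)$, we have $\int_O|b^\va Sf|^2\le\int|f|^2S(1_O|b^\va|^2)$. The last factor is at most $\|b\|^2_{L^2(Y)}$ and vanishes outside $O+\va Y$. This is \eqref{S1}.

The integral in \eqref{S2} equals $\int fS(b^\va\psi)$. By Poincar\'e's inequality on the cube $x+\va Y$,
\[
|S(b^\va\psi)(x)|^2=\Big|\fint_{x+\va Y}b^\va\big(\psi-S\psi(x)\big)\Big|^2\le C\va^2\|b\|_{L^2(Y)}^2S(|\na\psi|^2)(x).
\]
Integration in $x$ gives \eqref{S2}.
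\end{proof}

\begin{lemma}\label{approx}
Let $v\in H^2(\R^d;\R^d)$ have norm at most $1$. There is $U\in H^2_\loc(\R^d;\R^d)$ such that
\begin{gather}
\|U-v\|_{L^2(\R^d)}\le Ct,\qquad \|DU\|_{L^2(\Gamma_t)}+t^{-1}\|U-v\|_{L^2(\Gamma_t)}\le Ct^{1/2},\label{U1}\\
\Big|a_\va(U,\psi)-\int_\Omega\widehat A^\lm\na v\cdot\na\psi\,dx\Big|\le Ct\|D\psi\|_{L^2(\Omega)}\quad\text{for all }\psi\in H_0^2(\Omega).\label{U2}
\end{gather}
\end{lemma}

\begin{proof}
In this proof $\|\cdot\|$ is the norm of $L^2(\R^d)$. Let $h$ be the standard mollification of $\na v$ at scale $\va$, and let $g=Sh$. Then $g$ is smooth, $\|h\|_{H^1(\R^d)}\le C$ and $\|\na^2h\|\le C/\va$. Also, $g$ is an average of translates of $\na v$ by vectors of length at most $C\va$. Hence
\begin{equation}\label{slow}
\|g-\na v\|+\va\|Dh\|+\kappa\|\na h\|\le Ct .
\end{equation}
Define $U=v+\va g_m\chi_m^\va$. The product rule \eqref{prod} gives $DU=g_m\Psi_m^\va+T$, where
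\[
T=(\na v-g,\ \kappa\Delta v)+\va\chi_m^\va\otimes Dg_m+\big(0,\ 2\kappa\,\pa_ig_m\,(\pa_i\chi_m)^\va\big).
\]
Since $Dg=S(Dh)$, it follows from \eqref{S1} and \eqref{slow} that $\|T\|\le Ct$.

By \eqref{S1}, $\|U-v\|\le C\va$. As $\va\le t$, the same inequality gives
\[
\|g_m\Psi_m^\va\|_{L^2(\Gamma_t)}+\va^{-1}\|U-v\|_{L^2(\Gamma_t)}\le C\|h\|_{L^2(\Gamma_{Ct})}\le Ct^{1/2},
\]
where the last step is \eqref{lay1}. This proves \eqref{U1}.

For \eqref{U2} we may assume that $\psi\in C_0^\infty(\Omega)$. We have
\[
\bA^\va DU-(\widehat A^\lm\na v,0)=g_mQ_m^\va+\bA^\va T+\big(\widehat A^\lm(g-\na v),0\big),
\]
and the last two terms have norm at most $Ct$. To treat the first, use the test function $g_m\psi$ in \eqref{Q}. By \eqref{prod},
\[
\int g_mQ_m^\va\cdot D\psi=-\int Q_m^\va\cdot(\psi\otimes Dg_m)-2\kappa\int\pa_ig_m\,Q_m^\va\cdot(0,\pa_i\psi).
\]
Since $Q_m$ has mean zero, \eqref{S2} applies to each component of the first integral on the right. To the second we apply \eqref{S1}. The right-hand side is thus bounded in absolute value by
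\[
C\big(\va\|Dh\|+\kappa\|\na h\|\big)\|\na\psi\|\le Ct\|\na\psi\| .\qedhere
\]
\end{proof}

\begin{theorem}\label{fixed}
Let $F,G,u_\va$ be as in Theorem \ref{thm1}, and let $v\in G+H_0^1(\Omega)$ solve $-\dv(\widehat A^\lm\na v)=F$ in $\Omega$. Then
\[
\|u_\va-v\|_{L^2(\Omega)}\le C(\kappa+\va)\big\{\|F\|_{L^2(\Omega)}+\|G\|_{H^2(\Omega)}\big\}.
\]
\end{theorem}

\begin{proof}
Normalize $\|F\|_{L^2(\Omega)}+\|G\|_{H^2(\Omega)}=1$. By \eqref{H2}, $v$ and $G$ have extensions to $H^2(\R^d)$ of norm at most $C$. Let $U$ be given by Lemma \ref{approx}. Choose $\theta\in C_0^\infty(\Gamma_t)$ with $\theta=1$ near $\pa\Omega$ and $|\na^k\theta|\le Ct^{-k}$ for $k=0,1,2$. Put
\[
z=\theta(U-G),\qquad w=u_\va-U+z .
\]
Then $w=(u_\va-G)-(1-\theta)(U-G)$ belongs to $H_0^2(\Omega)$. Since $\kappa\le t$, \eqref{prod} gives
\[
|Dz|+t^{-1}|z|\le C\big\{|DU|+|DG|+t^{-1}|U-v|+t^{-1}|v-G|\big\}1_{\Gamma_t}.
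\]
By Lemma \ref{layer}, $\|DG\|_{L^2(\Gamma_t)}\le C(t^{1/2}+\kappa)$ and $\|v-G\|_{L^2(\Gamma_t)}\le Ct^{3/2}$. With \eqref{U1} this yields
\begin{equation}\label{z}
\|Dz\|_{L^2(\Omega)}+t^{-1}\|z\|_{L^2(\Omega)}\le Ct^{1/2}.
\end{equation}
For $\psi\in H_0^2(\Omega)$, the equations for $u_\va$ and $v$ give $a_\va(u_\va,\psi)=\int_\Omega\widehat A^\lm\na v\cdot\na\psi$. As $z$ is supported in $\Gamma_t$, we deduce from \eqref{U2} and \eqref{z} that
\begin{equation}\label{key}
|a_\va(w,\psi)|\le Ct\|D\psi\|_{L^2(\Omega)}+Ct^{1/2}\|D\psi\|_{L^2(\Omega\cap\Gamma_t)} .
\end{equation}

We use \eqref{key} twice. The choice $\psi=w$ and \eqref{coer} give $\|Dw\|_{L^2(\Omega)}\le Ct^{1/2}$. Since $u_\va=w+U-z$, it follows from \eqref{U1} and \eqref{z} that
\begin{equation}\label{rel}
\|Du_\va\|_{L^2(\Omega\cap\Gamma_t)}\le Ct^{1/2}\big\{\|F\|_{L^2(\Omega)}+\|G\|_{H^2(\Omega)}\big\}.
\end{equation}
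By homogeneity, \eqref{rel} holds for all data $(F,G)$.

Next let $\psi\in H_0^2(\Omega)$ solve $\cL_\va(\psi)=w$. By \eqref{coer} and Poincar\'e's inequality, $\|D\psi\|_{L^2(\Omega)}\le C\|w\|_{L^2(\Omega)}$. By \eqref{rel} for the data $(w,0)$, $\|D\psi\|_{L^2(\Omega\cap\Gamma_t)}\le Ct^{1/2}\|w\|_{L^2(\Omega)}$. So \eqref{key} gives
\[
\|w\|_{L^2(\Omega)}^2=a_\va(w,\psi)\le Ct\|w\|_{L^2(\Omega)} .
\]
Thus each term in $u_\va-v=w+(U-v)-z$ has norm at most $Ct$ in $L^2(\Omega)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
With $v$ as in Theorem \ref{fixed}, the function $v-u_0\in H_0^1(\Omega)$ solves
\[
-\dv\big(\widehat A^\rho\na(v-u_0)\big)=\dv\big((\widehat A^\lm-\widehat A^\rho)\na v\big).
\]
The tensor $\widehat A^\rho$ satisfies \eqref{ela}. The energy estimate and Lemma \ref{comp} therefore give
\[
\|v-u_0\|_{L^2(\Omega)}\le C\omega_\rho(\lm)\|\na v\|_{L^2(\Omega)} .
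\]
Together with \eqref{H2} and Theorem \ref{fixed}, this proves \eqref{rate}.
\end{proof}

\section{Large-scale Lipschitz estimates}\label{sec5}

In this section $\va,\kappa>0$ are arbitrary, and constants depend only on $d,\nu_1,\nu_2$. We abbreviate
\[
[f]_r=\left(\fint_{B_r}|f|^2\right)^{1/2}.
\]
Let $\delta_if=f(\cdot+e_i)-f$. For $I\subset\{1,\dots,d\}$ let $\delta_I=\prod_{i\in I}\delta_i$, with $\delta_\emptyset$ the identity. We need only the following elementary form of the discrete Sobolev inequality.

\begin{lemma}\label{disc}
Let $N\ge1$ be an integer and $\Lambda=\{0,\dots,N-1\}^d$. Every function $f$ on $\{0,\dots,N\}^d$ satisfies
\[
|f(0)|^2\le\Big(\frac2N\Big)^d\sum_{I}N^{2|I|}\sum_{z\in\Lambda}|\delta_If(z)|^2 .
\]
\end{lemma}

\begin{proof}
If $d=1$, then $|f(0)|^2\le2|f(n)|^2+2N\sum_{z\in\Lambda}|\delta_1f(z)|^2$ for each $n\in\Lambda$, and we average over $n$. In general, apply this case in each variable in turn.
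\end{proof}

\begin{lemma}\label{hom}
If $u\in H^2(B_R)$ solves $\cL_\va(u)=0$ in $B_R$, then $[\na u]_r\le C[\na u]_R$ for $\va\le r\le R$.
\end{lemma}

\begin{proof}
After a dilation, $\va=1$. Let $s=3^{-d}R$. We may assume that $1\le r\le s/(2\sqrt d)$, since otherwise $r$ and $R$ are comparable.

Suppose that $v$ solves $\cL_1(v)=0$ in $B_{3\ell}$, where $\ell\ge1$. By periodicity, $\delta_iv$ solves the same equation in $B_{2\ell}$. Lemma \ref{cacc} and the formula $\delta_iv(x)=\int_0^1\pa_iv(x+\tau e_i)\,d\tau$ (no summation) give
\[
[\na\delta_iv]_\ell\le C\ell^{-1}[\delta_iv]_{2\ell}\le C\ell^{-1}[\na v]_{3\ell}.
\]
Using this at most $d$ times, we find that
\begin{equation}\label{diff}
s^{|I|}[\delta_I\na u]_s\le C[\na u]_R\quad\text{for all }I\subset\{1,\dots,d\}.
\end{equation}

Let $N=\lfloor s/(2\sqrt d)\rfloor$, which is comparable to $s$. Apply Lemma \ref{disc} to $z\mapsto\na u(x+z)$ and integrate over $x\in B_r$. The balls $z+B_r$, $z\in\Lambda$, lie in $B_s$. Because $r\ge1$, each point belongs to at most $(3r)^d$ of them. Hence
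\[
\int_{B_r}|\na u|^2\le C\frac{r^d}{s^d}\sum_Is^{2|I|}\int_{B_s}|\delta_I\na u|^2\le Cr^d[\na u]_R^2,
\]
where the last step is \eqref{diff}.
\end{proof}

\begin{theorem}\label{inhom}
Let $u\in H^2(B_R)$ solve $\cL_\va(u)=F+\dv f$ in $B_R$, where $F,f\in L^2(B_R)$. Put $r_k=2^{-k}R$. If $n\ge0$ and $r_n\ge\va$, then
\begin{equation}\label{dyad}
[\na u]_{r_n}\le C[\na u]_R+C\sum_{k=0}^n\big(r_k[F]_{r_k}+[f]_{r_k}\big).
\end{equation}
If $A$ is constant, \eqref{dyad} holds for every $n\ge0$.
\end{theorem}

\begin{proof}
Let $w_k\in H_0^2(B_{r_k})$ solve $\cL_\va(w_k)=F+\dv f$ in $B_{r_k}$. By \eqref{coer} and Poincar\'e's inequality,
\[
[\na w_k]_{r_k}\le C\big(r_k[F]_{r_k}+[f]_{r_k}\big).
\]
In $B_{r_n}$ we write
\[
u=(u-w_0)+\sum_{k=1}^n(w_{k-1}-w_k)+w_n .
\]
The function $u-w_0$ solves the homogeneous equation in $B_R$, and $w_{k-1}-w_k$ solves it in $B_{r_k}$. Lemma \ref{hom}, applied to each of them, gives
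\[
[\na u]_{r_n}\le C[\na u]_R+C\sum_{k=0}^n[\na w_k]_{r_k},
\]
and \eqref{dyad} follows. If $A$ is constant, then $\cL_\va$ does not depend on $\va$, and we may take $\va=r_n$.
\end{proof}

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}\label{sec6}

Write $u=u_\va$. For $0<s\le R$ set
\[
\Phi(s)=[\na u]_s+s^{1-d/p}\|F\|_{L^p(B_s)} .
\]
The expression in braces in \eqref{lip} and \eqref{lip2} is comparable to $\Phi(R)$. Since $p>d\ge2$, H\"older's inequality gives
\begin{equation}\label{Fsum}
\sum_{k=0}^\infty2^{-k}s\,[F]_{2^{-k}s}\le C\sum_{k=0}^\infty(2^{-k}s)^{1-d/p}\|F\|_{L^p(B_s)}\le C\Phi(s),
\end{equation}
with $C$ depending only on $d$ and $p$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Choose $n\ge0$ with $2^{-n-1}R<r\le2^{-n}R$. Theorem \ref{inhom} with $f=0$, together with \eqref{Fsum}, gives $[\na u]_r\le2^{d/2}[\na u]_{2^{-n}R}\le C\Phi(R)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
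We first check that $\na u$ is continuous; no uniformity is needed for this. We have $\kappa^2\Delta(\Delta u)=F+\dv(A^\va\na u)$. By the interior $L^q$ theory of the Laplacian, $\na u\in L^q_\loc$ implies $u\in W^{3,q}_\loc$ for $2\le q\le p$. Starting from $q=2$ and using Sobolev embedding finitely many times, we obtain $u\in C^1(B_R)$.

Let $s_0=\min(R,\va)$ and $s=\tau s_0$, where $\tau\in(0,1)$ will be fixed below. With $A_0=A(x_0/\va)$,
\[
\kappa^2\Delta^2u-\dv(A_0\na u)=F+\dv f\quad\text{in }B_s,\qquad f=(A^\va-A_0)\na u .
\]
The H\"older condition gives $[f]_{2^{-k}s}\le CM(2^{-k}\tau)^\sigma[\na u]_{2^{-k}s}$. Let $K_n=\max_{0\le k\le n}[\na u]_{2^{-k}s}$, which is finite. The constant-coefficient case of Theorem \ref{inhom} in $B_s$ and \eqref{Fsum} yield
\[
K_n\le C\Phi(s)+C_0\tau^\sigma K_n\quad\text{for all }n\ge0,
\]
where $C_0$ depends only on $d,\nu_1,\nu_2,M,\sigma$. Fix $\tau$ so that $C_0\tau^\sigma\le1/2$. Absorbing the last term and letting $n\to\infty$, we obtain
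\[
|\na u(x_0)|\le C\Phi(s)\le C\Phi(s_0).
\]
If $R\le\va$, then $s_0=R$ and this is \eqref{lip2}. Otherwise $s_0=\va$, and $\Phi(\va)\le C\Phi(R)$ by Theorem \ref{thm2}.
\end{proof}

\end{document}
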